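\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Gal}{Gal}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\G{{\mathbb G}}
\def\ov{\overline}

\begin{document}

\begin{center}
{\bf \Large Cyclic algebras and the Brauer group\\[2pt] of diagonal quartic surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $S$ be a diagonal quartic surface over an algebraically closed field of characteristic different from $2$. We show that every element of $\Br(S)$ is represented over the function field by a single cyclic algebra whose degree is the order of the element, and we give a formula for this algebra. Over a number field with enough roots of unity, every Brauer class on the Fermat quartic is a symbol up to a constant. We also prove that all Brauer classes are cyclic on every complex projective $K3$ surface of Picard number at least $19$.
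\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective surface over a field $k$. Its Brauer group $\Br(X)$ is a subgroup of $\Br(k(X))$. Cohomology often determines the structure of this group without producing any algebra. Two questions then remain. (a) Can we write down central simple algebras over $k(X)$ that represent all of $\Br(X)$? (b) Can a class of order $n$ be represented by one cyclic algebra of degree $n$? The order of a class divides the degree of any algebra representing it, so no smaller degree is possible.

We study these questions for the surface
\[S:\quad x^4-y^4=z^4-w^4 .\]
Over an algebraically closed field every diagonal quartic surface is isomorphic to $S$, and $\Br(S_\C)\cong(\Q/\Z)^2$. Ieronymou \cite[\S3]{Ie} answered (a) for the three elements of order $2$. Each of his representatives is a sum of two symbols, and two of them involve a symbol of degree $4$. Since then Preu \cite{Pr} has constructed a class of order $3$ on a diagonal quartic, and Creutz and Viray \cite{CV} have treated the $2$-torsion for double covers of ruled surfaces. Ieronymou, Skorobogatov and Zarhin \cite{ISZ} studied $\Br(S)$ through Mizukami's isomorphism of $S$ with a Kummer surface. Ieronymou and Skorobogatov \cite{IS} described classes of odd order by cup products on a product of elliptic curves. Gvirtz and Skorobogatov \cite{GS} completed, by cohomological methods, the calculation of the Brauer groups over $\Q$ and $\Q(i)$ of diagonal quartics with rational coefficients.

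For $k$ algebraically closed, a positive answer to (b) is a folklore conjecture (see \cite[\S23]{HP}). Over $\C$, de Jong \cite{dJ} proved that a class of order $n$ has index $n$. The conjecture then follows for $n=2$, for $n=3$ by Wedderburn's theorem, for $n=4$ by \cite{RST}, and for $n=5$ by a recent theorem of Belmans and Van den Bergh \cite{BV}. These results cover the orders dividing $60$. We answer both questions for $S$, for all orders and in all characteristics in which $S$ is smooth.

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field of characteristic different from $2$. Every element of order $n$ in $\Br(S)$ is the class of a cyclic algebra of degree $n$ over $k(S)$. These algebras are given explicitly in theorems \ref{tame} and \ref{wild}.
\end{theorem}

The proof builds on two earlier ideas. The first is Mizukami's isomorphism, explained by Swinnerton-Dyer in the appendix to \cite{ISZ}. We derive a version of it in the coordinates of \cite{Ie}, in which the abelian surface is a product. The second is that a symbol whose entries are inverted by an involution descends to a symbol. This phenomenon lies behind the theorem of Rowen and Saltman \cite{RS} that dihedral algebras of odd degree are cyclic. It also appears in the calculation by Stafford and Van den Bergh of the invariants of a quantum torus (\cite[\S13.6]{SV}, see also \cite{Fr}). Lemma \ref{descent} is a version which holds in every degree and keeps track of ramification. The control of ramification is what allows us to handle even orders.

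Section $2$ contains this lemma. In section $3$ we treat the classes of order prime to the characteristic. In section $4$ we show that the same symbols give all Brauer classes of $S$, modulo constants, over number fields with enough roots of unity (theorem \ref{arith}). Section $5$ deals with $p$-torsion in characteristic $p$ and completes the proof of theorem \ref{main}. In section $6$ we answer (b) for all complex projective $K3$ surfaces of Picard number at least $19$, and for all Kummer surfaces of products of two complex elliptic curves (theorem \ref{k3}). We do not obtain the conjecture for all $K3$ surfaces, and the last remark of that section shows where the method stops. The change of variables is verified in the appendix.

\section{Notation and preliminaries}

All fields have characteristic different from $2$, and $i=\sqrt{-1}$. Except in section $5$, the integer $n$ is invertible in the ground field. We fix a compatible system of roots of unity and write $(a,b)_n$ for the symbol algebra and for its class. The symbol is bilinear and antisymmetric, and
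\[(a,1-a)_n=0,\qquad (a,a)_n=(a,-1)_n,\qquad (a^m,b)_{mn}=(a,b)_n .\]
Suppose that $m$ and $n$ are coprime, and choose $e\equiv1 \bmod m$ with $e\equiv0\bmod n$. Then
\begin{equation}\label{coprime}
(a,b)_m+(a',b')_n=(a^na'^{\,m},\,b^eb'^{\,1-e})_{mn}.
\end{equation}

General facts on Brauer groups can be found in \cite{CTS}. Let $X/k$ be a smooth projective surface. An element of $\Br(k(X))[n]$ lies in $\Br(X)$ if and only if its residues at all prime divisors of $X$ are trivial. It is then unramified at every discrete valuation of $k(X)$ that is trivial on $k$. The group $\Br(X)$ is a birational invariant, so a dominant rational map of such surfaces induces a pull-back on Brauer groups. If $X$ is a $K3$ or abelian surface over an algebraically closed field, then $\Br(X)[n]\cong(\Z/n)^{b_2-\rho}$, where $b_2$ is the second Betti number and $\rho$ is the Picard number.

\begin{lemma}\label{descent}
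Let $K$ be a field containing $\mu_{2n}$, and let $L/K$ be a quadratic extension with involution $\sigma$. Let $f,g\in L^*\setminus\{1\}$ be distinct elements of norm $1$. Put
\begin{equation}\label{UV}
U=\frac{g(1-f)^2}{(f-g)^2},\qquad V=\frac{f(1-g)^2}{(f-g)^2}.
\end{equation}
\begin{enumerate}
\item We have $U,V\in K^*$, and the image of $(U,V)_n$ in $\Br(L)$ is $(f,g)_n$.
\item Let $\nu$ be a discrete valuation of $K$ whose residue characteristic does not divide $n$. If $(f,g)_n$ is unramified at the valuations of $L$ above $\nu$, then $(U,V)_n$ is unramified at $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=f(1-g)/(f-g)$ and $s'=\sigma(s)$. Since $\sigma$ inverts $f$ and $g$,
\[s'=\frac{1-g}{f-g},\qquad 1-s=\frac{g(f-1)}{f-g},\qquad 1-s'=\frac{f-1}{f-g}.\]
Hence
\[f=\frac{s}{s'},\qquad g=\frac{1-s}{1-s'},\qquad U=(1-s)(1-s'),\qquad V=ss' .\]
In particular $U,V\in K^*$. Expanding and using $(s,1-s)_n=(s',1-s')_n=0$, we see that both $(f,g)_n$ and $(U,V)_n$ are equal in $\Br(L)$ to
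\[-(s,1-s')_n-(s',1-s)_n .\]
This proves part $1$.

If $\nu$ splits in $L$, then the completions of $L$ above $\nu$ coincide with the completion $K_\nu$, and part $2$ follows from part $1$. Otherwise $\nu$ has a unique extension to $L$, again written $\nu$, and this extension is $\sigma$-invariant. If $\nu(s)=\nu(1-s)=0$, then $U$ and $V$ are units and the residue is trivial. Three cases remain.
\begin{itemize}
\item If $\nu(s)>0$, then $U\equiv1$.
\item If $\nu(1-s)>0$, then $V\equiv1$.
\item If $\nu(s)<0$, then $U/V=(1-1/s)(1-1/s')\equiv1$.
\end{itemize}
The congruences are modulo the maximal ideal. By Hensel's lemma one of $U$, $V$, $U/V$ is an $n$-th power in $K_\nu$. As $-1$ is an $n$-th power, we have $(U,V)_n=(U/V,V)_n$. So in each of these cases the symbol is trivial over $K_\nu$.
\end{proof}

\begin{proposition}\label{kummer}
Let $A$ be an abelian surface over a field $k$ containing $\mu_{2n}$, and let $\sigma=[-1]^*$. Let $X/k$ be a smooth projective surface with $k(X)=k(A)^\sigma$. Let $f,g\in k(A)^*\setminus\{1\}$ be distinct functions which are inverted by $\sigma$ and whose divisors are divisible by $n$. Then the symbol $(U,V)_n$ defined by (\ref{UV}) belongs to $\Br(X)$, and its pull-back to $A$ is $(f,g)_n$.
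\end{proposition}

\begin{proof}
The condition on the divisors shows that $(f,g)_n$ has trivial residues on $A$. Hence it is unramified at every discrete valuation of $k(A)$ that is trivial on $k$. Apply lemma \ref{descent} to the prime divisors of $X$.
\end{proof}

\section{Brauer group over an algebraically closed field}

We need some coordinates in order to state the theorem. Let $k$ contain $i$ and $\sqrt2$. We start from the functions on $S$ used in \cite{Ie},
\[t=\frac{x^2-y^2}{z^2-w^2},\qquad u=\frac{x-y}{z-w},\qquad v=\frac{(t^3-u^2)(z+w)}{x-y},\]
and define in turn
\begin{gather*}
c=\frac{u^2-t}{\sqrt2\,u(t-1)},\qquad s_1=\frac{u^2+t}{\sqrt2\,u},\qquad s_2=\frac{v}{iu(t-1)},\\
h_1=c^2t+1-c^2-cs_1,\qquad h_2=t+1-c^2-s_2,\qquad r=\frac{i(cs_2-s_1)}{2(c^2-1)},\\
\xi=\frac{2(h_1-h_2)}{c^2h_1-h_2},\qquad
\eta=\frac{2r(c\xi-1)-(c\xi-2)}{r(c\xi-2)-(c\xi-1)},\\
\omega=c\xi\bigl(\eta^2-2-(2\eta-3)\xi\bigr)-\xi(\eta-1)(\eta-2).
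\end{gather*}
Consider the elliptic curves
\begin{align*}
E_1:\quad Y_1^2&=F_1(\xi)=\xi(\xi-1)(\xi-2),\\
E_2:\quad Y_2^2&=F_2(\eta)=(\eta^2-2)(2\eta-3).
\end{align*}
The ring $\Z[i]$ acts on $E_1$ by $[i](\xi,Y_1)=(2-\xi,iY_1)$. The formulae
\[\eta=\frac{\xi^2+2}{2\xi},\qquad Y_2=\frac{(\xi^2-2)Y_1}{2\xi^2}\]
define an isogeny $\widehat\varphi:E_1\to E_2$ of degree $2$, with kernel generated by $(0,0)$. Let $\varphi:E_2\to E_1$ be its dual. We call $Q\in E_2[n]$ \emph{admissible} if $\varphi(Q)$ generates $E_1[n]$ as a $\Z[i]$-module.

Let $P\in E_1[n]$ be non-zero and choose $P'$ with $2P'=P$. Since $2nP'=O$, there is a function $M=M_0(\xi)+M_1(\xi)Y_1$, with $M_0$ and $M_1$ polynomials, such that
\begin{equation}\label{divM}
\operatorname{div}(M)=n(P')+(nP')-(n+1)(O).
\end{equation}
It is found by solving $n$ homogeneous linear equations in $n+1$ unknowns. In the same way a non-zero point $Q\in E_2[n]$ gives a function $N=N_0(\eta)+N_1(\eta)Y_2$. This section is devoted to the following result.

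\begin{theorem}\label{tame}
Let $k$ be algebraically closed, of characteristic $0$ or $p\equiv1\bmod4$. Let $n>1$ be invertible in $k$, and fix an admissible point $Q\in E_2[n]$. For non-zero $P\in E_1[n]$ put
\[\Delta=M_1^2N_0^2F_1+M_0^2N_1^2F_2-2M_0M_1N_0N_1\,\omega,\]
\[\mathcal A_P=\left(\frac{(N_0^2-N_1^2F_2)\,M_1^2F_1}{\Delta}\,,\ \frac{(M_0^2-M_1^2F_1)\,N_1^2F_2}{\Delta}\right)_n ,\]
where $M_0,M_1,F_1$ are evaluated at $\xi\in k(S)$ and $N_0,N_1,F_2$ at $\eta\in k(S)$. Put $\mathcal A_O=0$. Then $P\mapsto\mathcal A_P$ is an isomorphism of groups
\[E_1[n]\longrightarrow\Br(S)[n].\]
\end{theorem}

Until the end of section $5$ we write $A=E_1\times E_2$.

\begin{proposition}\label{model}
Over any field $k$ containing $i$ and $\sqrt2$ we have
\[k(S)=k(\xi,\eta,\omega),\qquad \omega^2=F_1(\xi)F_2(\eta).\]
Thus $\omega=Y_1Y_2$ identifies $k(S)$ with $k(A)^\sigma$, the function field of the Kummer surface $\Kum(A)$.
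\end{proposition}

\begin{proof}
See the appendix.
\end{proof}

Let $\pi:A\dashrightarrow S$ be the resulting map of degree $2$. For the rest of the section $k$ and $n$ are as in theorem \ref{tame}. We identify $H^1(E_j,\mu_n)$ with $E_j[n]$. Then two points $P\in E_1[n]$ and $Q\in E_2[n]$ have a cup product $P\cup Q\in\Br(A)[n]$.

\begin{lemma}\label{cup}
Admissible points exist. If $Q$ is admissible, then $P\mapsto P\cup Q$ is an isomorphism $E_1[n]\to\Br(A)[n]$.
\end{lemma}

\begin{proof}
Let $\ell$ be a prime dividing $n$. The Tate module $T_\ell E_1$ is free of rank one over $\Z_\ell[i]=\Z_\ell\otimes\Z[i]$. For odd $\ell$ it equals $\varphi(T_\ell E_2)$. For $\ell=2$ the sublattice $\varphi(T_2E_2)$ has index $2$. It is not stable under $[i]$, because its image in $E_1[2]$ is generated by $(0,0)$. Hence it is not contained in $(1+i)T_2E_1$, and so it contains a generator of $T_2E_1$. This proves the first assertion.

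The K\"unneth formula and the Kummer sequence give
\begin{equation}\label{kunneth}
\Br(A)[n]\cong\Hom(E_2[n],E_1[n])\big/\bigl(\Hom(E_2,E_1)/n\bigr)
\end{equation}
(cf.\ \cite[\S3]{SZ}). Up to a fixed sign, $P\cup Q$ corresponds to $R\mapsto e_n(Q,R)P$, where $e_n$ is the Weil pairing with values in $\Z/n$. Since $Q$ has order $n$, the homomorphisms of this form are exactly those that vanish at $Q$. Since $Q$ is admissible, any homomorphism can be made to vanish at $Q$ by subtracting an element of $\Z[i]\varphi$. So our map is surjective.

By the assumption on the characteristic, $E_1$ is not supersingular. Hence $\rho(A)=4$, and both groups have order $n^2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{tame}]
Let $P\ne O$ and put $f=M/\sigma(M)$, $g=N/\sigma(N)$. As $nP'=-nP'$, formula (\ref{divM}) gives
\[\operatorname{div}(f)=n\bigl((P')-(-P')\bigr).\]
Thus $f$ is a non-constant function on $E_1$ which represents the class $2P'=P$ in $H^1(E_1,\mu_n)$. Likewise $g$ is a non-constant function on $E_2$ which represents $Q$. Regarded as functions on $A$, they satisfy the conditions of proposition \ref{kummer}. We have
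\[1-f=\frac{-2M_1Y_1}{\sigma(M)},\qquad 1-g=\frac{-2N_1Y_2}{\sigma(N)},\qquad
f-g=\frac{2(M_1N_0Y_1-M_0N_1Y_2)}{\sigma(M)\sigma(N)},\]
and $(M_1N_0Y_1-M_0N_1Y_2)^2=\Delta$. Substituting in (\ref{UV}) gives $(U,V)_n=\mathcal A_P$. Therefore
\[\mathcal A_P\in\Br(S)[n],\qquad \pi^*\mathcal A_P=P\cup Q .\]

By lemma \ref{cup} the map $\pi^*:\Br(S)[n]\to\Br(A)[n]$ is surjective. Since $\rho(S)=16+\rho(A)=20$, both groups have order $n^2$, so $\pi^*$ is an isomorphism. The map $P\mapsto\mathcal A_P$ is the isomorphism of lemma \ref{cup} followed by the inverse of $\pi^*$.
\end{proof}

\begin{example}
Let $n=2$. The point $Q=(\sqrt2,0)$ is admissible. Let $P=(e,0)$. Up to squares in $k(S)$, the norms of $M$ and $N$ are $\xi-e$ and $\eta-\sqrt2$, while $F_1/\Delta$ and $F_2/\Delta$ are squares. So the three classes found in \cite[\S3]{Ie} are, in some order, the quaternion algebras
\[(\eta-\sqrt2,\ \xi)_2,\qquad(\eta-\sqrt2,\ \xi-1)_2,\qquad(\eta-\sqrt2,\ \xi-2)_2 .\]

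For odd $n$ we can choose the halves of $P$ and $Q$ to be $n$-torsion points. The norms of $M$ and $N$ are then $n$-th powers, and
\[\mathcal A_P=(M_1^2F_1/\Delta,\ N_1^2F_2/\Delta)_n .\]
\end{example}

\section{Symbols over number fields}

In this section $k$ is a number field, or more generally any field of characteristic zero, and $\mu_8\subset k$. We write $\Gamma=\Gal(\ov k/k)$ and $\ov S=S_{\ov k}$. We prove the following.

\begin{theorem}\label{arith}
Suppose that $\mu_{4n}\subset k$. Then every element of $\Br(S_k)[n]$ is the sum of a constant class and one symbol $(U,V)_n$ with $U,V\in k(S)^*$.
\end{theorem}

When $4\nmid n$, the hypothesis just says that $\mu_n\subset k$, which is needed to define the symbol.

We use two known facts. First, $\Pic(\ov S)$ is generated by the $48$ lines, and these are defined over $\Q(\mu_8)$. So $\Gamma$ acts trivially on $\Pic(\ov S)$, and the kernel of $\Br(S_k)\to\Br(\ov S)$ is $\Br(k)$ (see \cite[\S4]{Ie}). Second, the transcendental lattice of $S_\C$ has Gram matrix $\operatorname{diag}(8,8)$ (see \cite{PS} and \cite[\S3]{GS}). The way this lattice enters the next proof follows the method of \cite[\S1]{GS}.

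\begin{proposition}\label{criterion}
Let $n>1$ be a power of a prime $\ell$, and suppose that $\mu_{4n}\subset k$. The following are equivalent.
\begin{enumerate}
\item The image of $\Br(S_k)$ in $\Br(\ov S)$ contains an element of order $n$.
\item For some $D\in k^*$, the quadratic twists of $E_1$ and $E_2$ by $D$ have all their $2n$-torsion points defined over $k$.
\item Every element of $\Br(\ov S)[n]$ is the image of a symbol $(U,V)_n\in\Br(S_k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
It is clear that $3$ implies $1$.

Assume $2$. Write the twists as $DY_j^2=F_j$, and let $A^D$ be their product. The relation $\omega=DY_1Y_2$ identifies $k(S)$ with $k(A^D)^\sigma$. Over $\ov k$ this is the identification of proposition \ref{model}. On the twisted curves the divisors (\ref{divM}) are defined over $k$, so $M$ and $N$ can be chosen over $k$. Apply proposition \ref{kummer} over $k$ to $M/\sigma(M)$ and $N/\sigma(N)$. We obtain a symbol in $\Br(S_k)$ whose image is $\mathcal A_P$. By theorem \ref{tame} this proves $3$.

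Assume $1$. The group $\Gamma$ acts on $T_\ell E_1$ through a character $\psi=a+bi$ with values in $\Z_\ell[i]^*$, and $a^2+b^2$ is the cyclotomic character. We regard $T_\ell E_2$ as a sublattice of $T_\ell E_1$ by means of $\varphi$.

Let $H=H^2(\ov S,\Z_\ell(1))$, and let $\Lambda\subset H$ be the orthogonal complement of $\Pic(\ov S)$. Since $H$ is unimodular, $H/(\Pic(\ov S)\otimes\Z_\ell)$ is the dual lattice $\Lambda^*$. The Gram matrix shows that $\Lambda=8\Lambda^*$. Moreover $\Lambda^*$ is the Tate module of $\Br(\ov S)$. The isomorphism $\pi^*$ and (\ref{kunneth}) therefore give an isomorphism of $\Gamma$-modules
\[\Lambda^*\cong\Hom(T_\ell E_2,T_\ell E_1)\big/\bigl(\Hom(\ov E_2,\ov E_1)\otimes\Z_\ell\bigr).\]
The right hand side is a $\Z_\ell[i]$-module through the action on $E_1$. After tensoring with $\Q_\ell$, its elements are represented by the antilinear endomorphisms of $\Q_\ell[i]$. Conjugation by $\psi$ multiplies such an endomorphism by $\psi/\ov\psi$. So $\Gamma$ acts on $\Lambda^*$ through $\psi/\ov\psi$.

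Let $\alpha\in\Br(S_k)$ have image of order $n$. After adding a constant we can assume that $\alpha$ vanishes at $(1:1:1:1)$. The class $n\alpha$ is constant, hence zero, and so $\alpha$ lifts to $H^2(S_k,\mu_n)$. Let $\beta\in H$ represent the image of this lift in $H/nH$, and let $\beta^*$ be the image of $\beta$ in $\Lambda^*$. Then $\beta^*\notin\ell\Lambda^*$.

For $\gamma\in\Gamma$, the element $\gamma\beta-\beta$ lies in $nH$ and is orthogonal to $\Pic(\ov S)$. Hence it lies in $n\Lambda$. Passing to $\Lambda^*$ we obtain
\[(\psi/\ov\psi-1)\beta^*=2b\,(i/\ov\psi)\,\beta^*\in8n\Lambda^* .\]
As $i/\ov\psi$ is a unit, it follows that $b\in4n\Z_\ell$.

Since $\mu_{4n}\subset k$, we now have $a^2\equiv1\bmod4n\Z_\ell$. Hence $a\equiv\varepsilon\bmod2n\Z_\ell$ for a unique sign $\varepsilon=\varepsilon(\gamma)$, and $\varepsilon$ is a character of $\Gamma$. Thus
\[\psi-\varepsilon\in2n(\Z_\ell+2i\Z_\ell).\]
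Multiplication by $2i$ preserves both Tate modules, because $2T_\ell E_1\subset T_\ell E_2$. So $\Gamma$ acts through $\varepsilon$ on the $\ell$-primary parts of $E_1[2n]$ and $E_2[2n]$. The $2$-torsion points of both curves are rational, since $\sqrt2\in k$. Twisting by $\varepsilon$ gives $2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{arith}]
By (\ref{coprime}) we can assume that $n$ is a prime power. Let $\alpha\in\Br(S_k)[n]$ have image of order $m$ in $\Br(\ov S)$. If $m=1$, then $\alpha$ is constant. Otherwise proposition \ref{criterion} gives a symbol $(U,V)_m=(U^{n/m},V)_n$ in $\Br(S_k)$ with the same image as $\alpha$. The difference is constant.
\end{proof}

\begin{remark}
The $4$-torsion points of $E_1$ are defined over $\Q(\mu_8)$, and those of $E_2$ generate $\Q(i,\sqrt[4]2)$. For $n=2$, condition $2$ therefore says that $\sqrt[4]2\in k$. This agrees with the criterion of \cite[\S4]{Ie}.
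\end{remark}

\section{Torsion of order equal to the characteristic}

In this section $k$ is algebraically closed of characteristic $p>2$. We write $[a,b)$ for the cyclic algebra of degree $p$ attached to the equation $T^p-T=a$ and the element $b$.

The curves $E_1$ and $E_2$ are ordinary if $p\equiv1\bmod4$ and supersingular if $p\equiv3\bmod4$. In the second case the term of degree $p-1$ in $F_j^{(p-1)/2}$ vanishes. As this polynomial has degree less than $2p-1$, it is then the derivative of a polynomial $\Phi_j$.

\begin{theorem}\label{wild}
If $p\equiv1\bmod4$, then $\Br(S)[p]=0$. If $p\equiv3\bmod4$, then $\Br(S)$ consists exactly of the classes
\[\mathcal B_\lambda=\bigl[\lambda\,\Phi_1(\xi)\Phi_2(\eta)\,\omega^{-p},\ \Phi_2(\eta)\bigr),\qquad\lambda\in k .\]
\end{theorem}

We work on $A$ first. Let $C$ be the Cartier operator, and put $B^1=d\mathcal O_A$ and $B^2=d\Omega^1$. There are exact sequences of \'etale sheaves (see \cite[chapter 0, \S2]{Il})
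\begin{gather}
0\to\G_m/\G_m^p\xrightarrow{\ \mathrm{dlog}\ }\Omega^1\xrightarrow{\ C^{-1}-1\ }\Omega^1/B^1\to0,\label{seq1}\\
0\to\Omega^1\xrightarrow{\ C^{-1}\ }\Omega^1/B^1\xrightarrow{\ d\ }B^2\to0.\label{seq2}
\end{gather}
The group $\Br(A)[p]$ is the quotient of $H^1(A,\G_m/\G_m^p)$ by the image of $\Pic(A)$. So (\ref{seq1}) gives a map
\[\delta:H^0(A,\Omega^1/B^1)\to\Br(A)[p].\]
Up to a fixed sign, $\delta$ sends a section with generic value $a\,db/b$ to $[a,b)$ (see \cite[\S9.2]{GSz}).

\begin{lemma}\label{chern}
The $k$-vector space $H^1(A,\Omega^1)$ has a basis $e_1,\dots,e_4$ consisting of classes of divisors.
\end{lemma}

\begin{proof}
The space has four K\"unneth summands, each of dimension one. The fibres of the two projections span two of them. Under Serre duality, the components of the graph of an isogeny $E_1\to E_2$ in the other two summands are, up to sign, the induced maps on $H^0(\Omega^1)$ and $H^1(\mathcal O)$. For $\widehat\varphi$ both maps are non-zero, since its degree is prime to $p$. Composing with $[i]$ multiplies one of them by $i$ and the other by $-i$. So the graphs of $\widehat\varphi$ and $\widehat\varphi\circ[i]$ complete the basis.
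\end{proof}

\begin{proof}[Proof of theorem \ref{wild}]
Let $\tau_1=d\xi/Y_1$ and $\tau_2=d\eta/Y_2$. The space $H^0(A,B^2)$ is the kernel of $C$ on $k\,\tau_1\wedge\tau_2$. In the ordinary case it is zero, and we put $\theta=0$.

In the supersingular case let $f_1=\Phi_1(\xi)/Y_1^p$ and $f_2=\Phi_2(\eta)/Y_2^p$, so that $df_j=\tau_j$. Since $C\tau_j=0$, the form $\tau_j$ has regular local primitives, and any two primitives differ by a $p$-th power. Hence the forms $f\tau_2$, where $f$ runs through the regular local primitives of $\tau_1$, glue to a section $\theta$ of $\Omega^1/B^1$. Its generic value is $f_1df_2$, and $d\theta=\tau_1\wedge\tau_2$.

In both cases $d$ maps $H^0(A,\Omega^1/B^1)$ onto $H^0(A,B^2)$. By (\ref{seq2}) it follows that $C^{-1}$ is injective on $H^1(A,\Omega^1)$, and that
\begin{equation}\label{sections}
H^0(A,\Omega^1/B^1)=C^{-1}H^0(A,\Omega^1)+k\theta .
\end{equation}

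Let $\beta\in H^1(A,\G_m/\G_m^p)$ have image $\sum a_je_j$ in $H^1(A,\Omega^1)$. This image and each $e_j$ are killed by $C^{-1}-1$, so
\[\sum(a_j^p-a_j)\,C^{-1}e_j=0 .\]
The map $C^{-1}$ is injective and $p$-linear, and $k$ is perfect. Hence the $C^{-1}e_j$ are linearly independent, and all $a_j$ lie in $\mathbb F_p$. After subtracting the class of a divisor from $\beta$ we can assume that all $a_j$ vanish. By (\ref{seq1}) this shows that $\delta$ is surjective.

A global $1$-form $\tau$ on $A$ is closed, so $(C^{-1}-1)\tau=C^{-1}(\tau-C\tau)$. The map $1-C$ is surjective on $H^0(A,\Omega^1)$, because $k$ is algebraically closed. Hence $\delta$ kills the first term of (\ref{sections}), and
\[\Br(A)[p]=\delta(k\theta).\]

Restriction from $k(S)$ to $k(A)$ is injective on $p$-torsion, as $p$ is odd. This settles the ordinary case. In the supersingular case we have
\[\lambda f_1df_2=\lambda\,\Phi_1\Phi_2\,\omega^{-p}\,\frac{d\Phi_2}{\Phi_2},\]
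so $\Br(A)[p]$ consists of the restrictions of the $\mathcal B_\lambda$. Hence every element of $\Br(S)[p]$ is one of the $\mathcal B_\lambda$.

Conversely, let $\widetilde A$ be the blow-up of $A$ at $A[2]$. Then $2\mathcal B_\lambda$ is the corestriction of an element of $\Br(\widetilde A)$ along the finite flat map $\widetilde A\to\Kum(A)$. So $2\mathcal B_\lambda$, and therefore $\mathcal B_\lambda$, lies in $\Br(\Kum(A))=\Br(S)$.

Finally, in the supersingular case $\rho(S)=16+\rho(A)=22$. The Brauer group of a $K3$ surface of Picard number $22$ over $k$ is isomorphic to the additive group of $k$, by Artin \cite[\S4]{Ar} and the duality theorem of \cite{Mi}. Thus $\Br(S)=\Br(S)[p]$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
In characteristic $p\equiv3\bmod4$ this is theorem \ref{wild}. In characteristic $p\equiv1\bmod4$ the same theorem shows that every element has order prime to $p$. In that case, and in characteristic $0$, we apply theorem \ref{tame} with $n$ equal to the order of the element.
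\end{proof}

\section{Varying the surface}

In this section all surfaces are projective and defined over $\C$. We say that a class of order $n$ is \emph{cyclic} if it is a symbol of degree $n$ over the function field.

\begin{theorem}\label{k3}
\begin{enumerate}
\item Let $A$ be an abelian surface. Suppose that $\rho(A)\geq3$, or that $A$ is a product of two elliptic curves. Then every element of $\Br(\Kum(A))$ is cyclic.
\item Let $X$ be a $K3$ surface with $\rho(X)\geq19$. Then every element of $\Br(X)$ is cyclic.
\item Let $X$ be a smooth quartic surface $G_1(x,y)=G_2(z,w)$. Then every element of odd order in $\Br(X)$ is cyclic.
\end{enumerate}
\end{theorem}

The next lemma takes the place of lemma \ref{cup}.

\begin{lemma}\label{decomposable}
Let $A$ be as in part $1$, and let $n>1$ be a power of a prime $\ell$. Every element of order $n$ in $\Br(A)$ is the cup product of two elements of $H^1(A,\mu_n)$.
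\end{lemma}

\begin{proof}
Let $H=H^2(A,\Z_\ell)=\bigwedge^2H^1(A,\Z_\ell)$. With the quadratic form $q(\beta)=\beta^2/2$, it is an orthogonal sum of three hyperbolic planes. A primitive element of $H$ has the form $\chi_1\wedge\chi_2+m\,\chi_3\wedge\chi_4$ in a suitable basis of $H^1(A,\Z_\ell)$, and it is isotropic only if $m=0$.

Write $\NS_\ell=\NS(A)\otimes\Z_\ell$, so that $\Br(A)[n]=H/(\NS_\ell+nH)$. Let $\beta\in H$ represent our class. Then $\beta\notin\NS_\ell+\ell H$, so $W=\NS_\ell\oplus\,\Z_\ell\beta$ is a direct summand of $H$. It suffices to find an isotropic vector in $\beta+\NS_\ell$.

We claim that $W$ contains isotropic vectors $e,e'$ with $e\cdot e'=1$. For a product of elliptic curves we take the classes of the two fibres. Suppose that $\rho(A)\geq3$. Then $\ov W=W/\ell W$ has dimension at least $4$. The isotropic vectors in $\ov W\cap\ov W^\perp$ form a totally isotropic subspace $R$ of $H/\ell H$. Extend $R$ to a maximal totally isotropic subspace, and let $I$ be a totally isotropic complement of the latter. As $\dim I=3$, there is a non-zero vector in $I\cap\ov W$. It is isotropic and is not in $R$, so it is not orthogonal to $\ov W$. By Hensel's lemma it lifts to an isotropic vector $e\in W$, and $e\cdot e''=1$ for some $e''\in W$. Put $e'=e''-q(e'')e$. This proves the claim.

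Let $W'$ be the orthogonal complement of $\langle e,e'\rangle$ in $W$. Then $W$ is spanned by the isotropic vectors
\[e,\qquad e',\qquad \kappa+e-q(\kappa)e'\quad(\kappa\in W').\]
In one of them the coefficient of $\beta$ must be a unit. Dividing by this unit gives the required vector.
\end{proof}

\begin{proof}[Proof of theorem \ref{k3}]
For part $1$ we use the theorem of Skorobogatov and Zarhin \cite[\S1]{SZ} that the pull-back $\Br(\Kum(A))\to\Br(A)$ is an isomorphism. By (\ref{coprime}) it suffices to treat a class $\alpha$ of prime power order $n>1$. By lemma \ref{decomposable} its pull-back is $\chi\cup\chi'$, with $\chi$ and $\chi'$ in $H^1(A,\mu_n)=\Pic^0(A)[n]$.

Choose a divisor $D$, algebraically equivalent to zero, such that $2D$ has class $\chi$. Then $D-\sigma D$ also has class $\chi$. Let $f$ be a function with divisor $n(D-\sigma D)$. The function $f\sigma(f)$ is constant, and we scale $f$ so that $f\sigma(f)=1$. Define $g$ from $\chi'$ in the same way. Since $(f,g)_n=\chi\cup\chi'\neq0$, the functions $1$, $f$, $g$ are distinct. Proposition \ref{kummer} gives a symbol of degree $n$ in $\Br(\Kum(A))$ with the same pull-back as $\alpha$. It is therefore equal to $\alpha$.

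For a $K3$ surface $X$ with transcendental lattice $\Lambda_X$ we have
\[\Br(X)=\Hom(\Lambda_X,\Q/\Z).\]
Let $\pi:X\dashrightarrow Y$ be a dominant rational map of $K3$ surfaces. By the projection formula, $\pi^*:\Br(Y)\to\Br(X)$ is dual to $\pi_*:\Lambda_X\to\Lambda_Y$.

Suppose that $\rho(X)\geq19$. By Morrison \cite[Definition 6.1 and Corollary 6.4]{Mo}, $X$ has a Shioda--Inose structure. This provides a map $\pi:X\dashrightarrow Y=\Kum(A)$ of degree $2$ for which $\pi_*:\Lambda_X\to\Lambda_Y$ is bijective. Hence $\pi^*:\Br(Y)\to\Br(X)$ is an isomorphism, and $\rho(A)=\rho(X)-16\geq3$. Symbols pull back to symbols, so part $2$ follows from part $1$.

In part $3$, the quotient of $X$ by $(z,w)\mapsto(-z,-w)$ has function field
\[\C\Bigl(x/y,\ z/w,\ \sqrt{G_1(x/y,1)\,G_2(z/w,1)}\Bigr).\]
This is the function field of the Kummer surface $Y$ of a product of two elliptic curves. For the quotient map $\pi$ we have $\pi_*\pi^*=2$ on $\Lambda_Y$. Since the Hodge structure $\Lambda_X\otimes\Q$ is irreducible, $\pi_*$ becomes an isomorphism after inverting $2$. So $\pi^*$ is an isomorphism on the odd parts of the Brauer groups, and we apply part $1$ again.
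\end{proof}

\begin{remark}
Lemma \ref{decomposable} fails when $\NS(A)=\Z h$ (cf.\ \cite[\S23]{HP}). Take an odd prime $\ell$ not dividing $q(h)$, and a vector $\beta$ orthogonal to $h$ such that $-q(\beta)/q(h)$ is a non-square modulo $\ell$. No vector of $\beta+\Z_\ell h$ is isotropic modulo $\ell$, so the corresponding class of order $\ell$ is not a cup product of two elements of $H^1(A,\mu_\ell)$. Our method does not decide whether such classes are cyclic, either on $A$ or on $\Kum(A)$.
\end{remark}

\bigskip
\begin{center}
APPENDIX
\end{center}

We prove proposition \ref{model} in four steps. Write $K=k(S)$.

\medskip
\noindent{\bf Step 1.} We recall the model of \cite[\S3]{Ie}. The equation of $S$ can be written
\[t\bigl((x-y)^2+(x+y)^2\bigr)=(z-w)^2+(z+w)^2 .\]
Substituting $z-w=(x-y)/u$ and $x+y=t(z+w)/u$ gives
\[(tu^2-1)(x-y)^2=(u^2-t^3)(z+w)^2 .\]
Since $t$ is not constant, both sides are non-zero. Hence $K=k(t,u,v)$, with $v^2=(u^2-t^3)(tu^2-1)$.

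This equation can be written as $v^2/u^2=t(u-t/u)^2-(t^2-1)^2$. Moreover $u-t/u=\sqrt2\,c(t-1)$ and $u+t/u=\sqrt2\,s_1$. Therefore $K=k(c,t,s_1,s_2)$, with
\begin{equation}\label{quadrics}
s_1^2=c^2(t-1)^2+2t,\qquad s_2^2=(t+1)^2-2c^2t .
\end{equation}
So $c$ and $t$ are algebraically independent. The right hand sides of (\ref{quadrics}) are separable and coprime in $k(c)[t]$. Hence $1,s_1,s_2$ are linearly independent over $k(c,t)$, and so $h_1$ and $h_2$ are linearly independent over $k(c)$.

\medskip
\noindent{\bf Step 2.} In terms of $h_1$ and $h_2$, the equations (\ref{quadrics}) read
\[(h_1-1)(h_1-1+2c^2)=2c^2th_1,\qquad (h_2+c^2)(h_2+c^2-2)=2th_2 .\]
Put $Z=h_1/h_2$. Then $Z\notin k(c)$ and $K=k(c,Z,h_2)$. Eliminating $t$ gives
\[Z(Z-c^2)h_2^2-2Z(c^2-1)^2h_2+1-2c^2+c^4(2-c^2)Z=0 .\]
The definitions of $h_1$ and $h_2$ give
\[(Z-c^2)h_2-(c^2-1)^2=c(cs_2-s_1).\]
So $K=k(c,Z,r)$. Completing the square in the quadratic equation for $h_2$, we get
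\begin{equation}\label{cubic}
Z(cs_2-s_1)^2=(2c^2-1-c^2Z)\bigl((2-c^2)Z-1\bigr).
\end{equation}
We have $\xi=2(Z-1)/(c^2Z-1)$, that is, $Z=(\xi-2)/(c^2\xi-2)$. The two factors on the right of (\ref{cubic}) become
\[\frac{2(c^2-1)(c^2\xi-1)}{c^2\xi-2}\qquad\text{and}\qquad\frac{2(1-c^2)(\xi-1)}{c^2\xi-2}.\]
Hence $K=k(c,\xi,r)$, with
\begin{equation}\label{mizukami}
r^2=\frac{(\xi-1)(c^2\xi-1)}{(\xi-2)(c^2\xi-2)} .
\end{equation}
Up to notation, this is the model of Mizukami's Kummer surface in the appendix to \cite{ISZ}. Note that $c$ and $\xi$ are algebraically independent and that $r\notin k(c,\xi)$.

\medskip
\noindent{\bf Step 3.} Put $a=c\xi-1$, $b=c\xi-2$ and $d=\xi(c-1)^2$. The numerator and denominator in (\ref{mizukami}) are $a^2-d$ and $b^2-2d$. So that equation says
\[d(2r^2-1)=r^2b^2-a^2 .\]
The function $\eta=(2ra-b)/(rb-a)$ is a fractional linear transform of $r$ with determinant $b^2-2a^2\ne0$. Hence $K=k(c,\xi,\eta)$ and $\eta\notin k$. From
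\[\eta^2-2=\frac{(2r^2-1)(2a^2-b^2)}{(rb-a)^2}\]
we obtain
\begin{equation}\label{last}
d(\eta^2-2)=(2a^2-b^2)\,\frac{rb+a}{rb-a}=2ab\eta-2a^2-b^2 .
\end{equation}

\medskip
\noindent{\bf Step 4.} Put $G=\eta^2-2$, $H=2\eta-3$ and $J=(\eta-1)(\eta-2)$. Since $G-H=(\eta-1)^2$ and $G-2H=(\eta-2)^2$, we have $J^2=(G-H)(G-2H)$. Expanding (\ref{last}) in powers of $c$ gives
\[\xi(G-H\xi)\,c^2-2\xi J\,c+(G\xi-2H)=0 .\]
As $\xi J\neq0$, the element $c$ is algebraic over $k(\xi,\eta)$. So $\xi$ and $\eta$ are algebraically independent, and $G-H\xi\neq0$. By definition $\omega=\xi(G-H\xi)c-\xi J$. Therefore $K=k(\xi,\eta,\omega)$, and
\[\omega^2=\xi^2J^2-\xi(G-H\xi)(G\xi-2H)=\xi(\xi^2-3\xi+2)\,GH=F_1(\xi)F_2(\eta).\]
This proves the proposition. \qed

\end{document}
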